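\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title[Fractional spherical maximal function]{Sharp Sobolev bounds for the fractional spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to endpoints, all exponents for which the fractional spherical maximal function maps $L^p(\R^n)$ into a first order Sobolev space when $n\ge5$. The range is strictly larger than the one for the maximal function of the gradient. We prove such bounds on both sides of $p=2$ when $n=4$, and we show that there are none when $n=2,3$. For Sobolev data we find the sharp range, up to endpoints, in every dimension $n\ge2$.
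\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $\sigma_t$ be the rotation invariant probability measure on $\partial B(0,t)\subset\R^n$, and write $A_tf=\sigma_t*f$. For $\alpha>0$, the fractional spherical maximal function is
\[
S_\alpha f(x)=\sup_{t>0}t^\alpha|A_tf(x)|.
\]
Its Lebesgue space bounds go back to Stein \cite{St} and Bourgain \cite{Bo} in the limiting case $\alpha=0$, and to Schlag \cite{Sc} and Schlag and Sogge \cite{SS} in general; see also \cite{Lee,BCS}. The corresponding operator $M_\alpha$ over solid balls gains a full derivative when $\alpha\ge1$, by a theorem of Kinnunen and Saksman \cite{KS}. Kinnunen asked whether $S_\alpha$ is regularising as well (see \cite{BRS}). In quantitative form, the problem is to decide when
\begin{equation}\label{main}
\|\nabla S_\alpha f\|_{L^q}\le C\|f\|_{L^p}.
\end{equation}
Dilations force the relation
\begin{equation}\label{scal}
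\alpha=1+\frac np-\frac nq .
\end{equation}

Beltran, Ramos and Saari \cite{BRS} proved \eqref{main} for $n\ge5$ when $(1/p,1/q)$ lies in the interior, or on the open diagonal side, of the polygon with vertices
\[
\Big(\frac1{n-1},\frac1{n-1}\Big),\quad
\Big(\frac{n^2-2n-1}{n^2+1},\frac{2n-2}{n^2+1}\Big),\quad
\Big(\frac{n-2}n,\frac2n\Big),\quad
\Big(\frac{n-2}n,\frac{n-2}n\Big).
\]
Their argument amounts to estimating the larger function $\sup_tt^\alpha|\nabla A_tf|$. For that function the polygon is optimal up to its boundary, by the standard examples of a small ball, a thin shell and a Knapp plate. Hence no improvement in local smoothing can enlarge it. Our first result identifies the true range for \eqref{main}, which is larger.

\begin{theorem}\label{thmA}
Let $n\ge5$, $\alpha>0$ and $1\le p,q\le\infty$. Let $\mathcal P$ be the closed convex polygon with vertices
\begin{align*}
P_1&=\Big(\frac1{n-1},\frac1{n-1}\Big),&P_2&=\Big(\frac{n-1}{n+1},\frac2{n+1}\Big),\\
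P_3&=\Big(\frac{2n-4}{2n-1},\frac{n-2}{2n-1}\Big),&P_4&=\Big(\frac{2n-4}{2n-1},\frac{2n-4}{2n-1}\Big).
\end{align*}
Suppose that \eqref{scal} holds and that $(1/p,1/q)$ lies in the interior of $\mathcal P$ or on the open segment $P_1P_4$. Then $S_\alpha f$ is weakly differentiable and satisfies \eqref{main} for every Borel function $f\in L^p$.

Conversely, if \eqref{main} holds for all nonnegative $f\in C_c^\infty$, then \eqref{scal} holds and $(1/p,1/q)\in\mathcal P$.
\end{theorem}

The lower dimensions were left open in \cite{BRS}. When $n=4$, Roncal \cite{Ro} deduced from recent local smoothing estimates that the closely related operator $\sup_t|t\partial_tA_tf|$ is bounded on $L^p$ for $2<p<3$; see also \cite{Kw}. Bounds of this kind are false for $p<2$. The next theorem passes this barrier for $S_\alpha$, and it settles dimensions two and three completely.

\begin{theorem}\label{thmB}
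\leavevmode
\begin{enumerate}
\item[(a)] Let $n=4$. There is $p_0<2$ such that, if $p_0<p\le q<p_0'$ and \eqref{scal} holds, then $S_\alpha f$ is weakly differentiable and satisfies \eqref{main} for every Borel function $f\in L^p$.
\item[(b)] Let $n\in\{2,3\}$. Then \eqref{main} fails for all $\alpha>0$ and $1\le p,q\le\infty$, even for nonnegative $f\in C_c^\infty$.
\end{enumerate}
\end{theorem}

In particular, $\|\nabla S_1f\|_{L^2}\lesssim\|f\|_{L^2}$ holds if and only if $n\ge4$.

One may also allow derivatives on the right hand side and consider
\begin{equation}\label{mains}
\|\nabla S_\alpha f\|_{L^q}\le C\|(-\Delta)^{s/2}f\|_{L^p}.
\end{equation}
For solid balls and $s=1$, the only difficult case is $p=1$. It was raised by Carneiro and Madrid \cite{CM}, studied in \cite{BRS} and solved by Weigt \cite{We}; for $\alpha=0$ see the recent preprints \cite{OAI,Lo}. For spheres the answer is governed by the exponents
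\begin{align*}
\gamma_0(p,q)&=\min\Big\{\frac nq-\frac1p,\ n-1-\frac np+\frac1q\Big\},\\
\gamma(p,q)&=\min\Big\{\gamma_0(p,q),\ n-1-\frac{2n-1}{2p}\Big\}.
\end{align*}

\begin{theorem}\label{thmC}
Let $n\ge2$, $\max\{0,(5-n)/3\}\le s\le1$, $\alpha>0$, $1<p<\infty$ and $1\le q\le\infty$. Then \eqref{mains} holds for all Schwartz functions if
\[
\alpha=1-s+\frac np-\frac nq,\qquad p\le q,\qquad\gamma(p,q)>1-s.
\]
The same conditions, with $\ge$ in the last one, are necessary.
\end{theorem}

The number $\gamma_0(p,q)$ is the smoothing order of a single spherical average \cite{Li,Str}, and $\gamma=\gamma_0$ when $q\ge2p$. In that range, therefore, the supremum over all radii costs nothing.

The proofs use the maximality of the radius. Suppose that a sphere is optimal at $x$ and that $y$ is any point on it. As competitors at $x\pm h$ we may use the spheres through $y$. (Perturbing optimal balls by translations combined with dilations is a familiar device for solid averages; see \cite{Lu}.) This bounds the second difference of $S_\alpha f$, from one side, by a difference of $A_tf(x)$ along the light cone $t=|x-y|$. We then use a dichotomy. If the graph of the optimal radius lies near few light cones, the energy flux through these cones gives a good $L^2$ bound. If it has small intersection with every light cone, there is a good $L^1$ bound. Energy estimates on light cones also play a role in Tao's work on bilinear restriction \cite{Ta}. In dimension four we run the dichotomy on small pieces of cones and use refined decoupling, in the spirit of the good and bad tubes of \cite{GIOW}.

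Two questions are not settled here: the case $\gamma(p,q)=1-s$ in Theorems \ref{thmA} and \ref{thmC}, and the optimal range in Theorem \ref{thmB}(a).

\section{Notation and Preliminaries}

\subsection{Notation}
Implicit constants may depend on $n$, $\alpha$, the exponents and the small parameters $\eps,\kappa$. The letter $\lambda$ denotes an integer power of $2$, and $M$ is the Hardy--Littlewood maximal operator. We put $I=[1/2,5]$ and $Af(x,t)=A_tf(x)$. For a cube $B$, the concentric dilate by the factor $c$ is $cB$.

\subsection{Littlewood--Paley pieces}
Fix $\phi=\Delta^n\varphi$, where $\varphi\in C_c^\infty(B(0,1/100))$ is radial, nonnegative and nonzero. Then $\widehat\phi\ne0$ on $\{1/2\le|\xi|\le2\}$. Let $\psi$ be a smooth function supported in this annulus with $\sum_\lambda\psi(\xi/\lambda)=1$ for $\xi\neq0$. For a Schwartz function $f$ set
\[
\phi_\lambda=\lambda^n\phi(\lambda\,\cdot),\qquad
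\widehat{f_\lambda}(\xi)=\widehat f(\xi)\frac{\psi(\xi/\lambda)}{\widehat\phi(\xi/\lambda)},\qquad
F_\lambda=\lambda^sf_\lambda,\qquad F=\Big(\sum_\lambda|F_\lambda|^2\Big)^{1/2}.
\]
Then $f=\sum_\lambda\phi_\lambda*f_\lambda$, and for $1<p<\infty$
\begin{equation}\label{LP}
\|F\|_{L^p}\lesssim\|(-\Delta)^{s/2}f\|_{L^p}.
\end{equation}

\subsection{Spherical means}
For $\lambda\ge1$ let $K_t=\sigma_t*\phi_\lambda$ and $W_\lambda g(x,t)=K_t*g(x)$. For $t\in I$ and $k\ge0$,
\begin{equation}\label{ker}
|\nabla_{x,t}^kK_t(x)|\lesssim\lambda^{1+k}1_{\{||x|-t|\le1/(4\lambda)\}}.
\end{equation}
Away from the origin,
\begin{equation}\label{bessel}
\widehat{\sigma_1}(\xi)=\sum_\pm a_\pm(\xi)e^{\pm2\pi i|\xi|}
\end{equation}
with symbols $a_\pm$ of order $-(n-1)/2$. This gives an $L^2$ bound for $W_\lambda$, and \eqref{ker} gives $L^1\to L^1$, $L^1\to L^\infty$ and $L^\infty\to L^\infty$ bounds. By interpolation,
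\begin{equation}\label{fixed}
\|\nabla^k_{x,t}W_\lambda g(\cdot,t)\|_{L^q}\lesssim\lambda^{k-\gamma_0(p,q)}\|g\|_{L^p},\qquad t\in I,\quad1\le p\le q\le\infty .
\end{equation}
For an interval $J$ and $1\le r<\infty$, the fundamental theorem of calculus gives
\begin{equation}\label{sob}
\sup_J|Z|^r\lesssim(|J|^{-1}+\lambda)\int_J\big(|Z|^r+\lambda^{-r}|Z'|^r\big).
\end{equation}
Consequently
\begin{equation}\label{crude}
\big\|\sup_{t\in I}|W_\lambda g|\big\|_{L^q}\lesssim\lambda^{1/q-\gamma_0(p,q)}\|g\|_{L^p},\qquad 1\le p\le q\le\infty.
\end{equation}

Let $p_*=2(n+1)/(n-1)$. We quote the local smoothing estimate that follows from the decoupling theorem of Bourgain and Demeter \cite{BD} (see \cite[\S4.2]{BRS}):
\[
\|e^{\pm it\sqrt{-\Delta}}g\|_{L^{p_*}(\R^n\times I)}\lesssim\|(1-\Delta)^{\varsigma/2}g\|_{L^{p_*}},\qquad\varsigma>\frac{n-1}2-\frac n{p_*}.
\]
Together with \eqref{bessel} and \eqref{sob}, it yields for every $\eps>0$
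\begin{equation}\label{ls}
\big\|\sup_{t\in I}|\nabla_{x,t}W_\lambda g|\big\|_{L^{p_*}}\lesssim\lambda^{1-(n-1)/p_*+\eps}\|g\|_{L^{p_*}}.
\end{equation}

Spherical means $w=Ag$ of smooth functions solve the Darboux equation
\begin{equation}\label{darboux}
\Box w:=\partial_t^2w-\Delta w=-\frac{n-1}t\,\partial_tw.
\end{equation}
We shall combine it with the classical flux inequality.

\begin{lemma}\label{flux}
If $U\in C_c^\infty(\R^{n+1})$ and $\vartheta:\R^n\to\R$ is $1$-Lipschitz, then
\[
\int_{\R^n}\big|\nabla[U(x,\vartheta(x))]\big|^2dx\le2\iint|\partial_tU|\,|\Box U|\,dx\,dt.
\]
\end{lemma}

\begin{proof}
We may take $U$ real. Integrate the identity
\[
\partial_t(U_t^2+|\nabla U|^2)-2\operatorname{div}(U_t\nabla U)=2U_t\Box U
\]
over $\{t<\vartheta(x)\}$. The boundary term is the integral in $x$ of $U_t^2+|\nabla U|^2+2U_t\nabla U\cdot\nabla\vartheta$, evaluated at $t=\vartheta(x)$. This is at least $|\nabla U+U_t\nabla\vartheta|^2$.
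\end{proof}

\subsection{Finite differences}
Write
\[
\Omega_hu(x)=\big(2u(x)-u(x+h)-u(x-h)\big)_+ .
\]
The following lemma is a one-sided version of Marchaud's inequality.

\begin{lemma}\label{march}
Let $u$ be real, bounded and Lipschitz, let $|e|=1$ and $1<q<\infty$. Then
\[
\|\partial_eu\|_{L^q}\lesssim\Big\|\sum_{\rho\in2^\Z}\rho^{-1}\Omega_{\rho e}u\Big\|_{L^q}.
\]
\end{lemma}

\begin{proof}
Let $L_\rho g(x)=\rho^{-1}\int_0^\rho g(x+\tau e)\,d\tau$. Then
\[
(L_\rho-L_{2\rho})\partial_eu(x)=\frac{2u(x+\rho e)-u(x)-u(x+2\rho e)}{2\rho}\le\frac{\Omega_{\rho e}u(x+\rho e)}{2\rho}.
\]
Applying the positive operator $L_\rho+L_{2\rho}$, we get
$(L_\rho^2-L_{2\rho}^2)\partial_eu\le C\rho^{-1}L_{3\rho}\Omega_{\rho e}u$.
Now $L_\rho^2\partial_eu$ tends to $\partial_eu$ almost everywhere as $\rho\to0$, and to $0$ as $\rho\to\infty$. Hence
\[
(\partial_eu)_+\lesssim\sum_\rho L_{3\rho}(\rho^{-1}\Omega_{\rho e}u).
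\]
Test this against a nonnegative function in $L^{q'}$ and use the one dimensional maximal theorem in the direction $e$. This bounds $(\partial_eu)_+$. Replacing $e$ by $-e$ bounds $(\partial_eu)_-$.
\end{proof}

\section{Estimates along light cones}

\subsection{A single scale result}\label{setup}
Fix a unit cube $Q$, a vector $h$ with $0<\delta:=|h|\le2^{-10}$, and a measurable function $t:Q\to[1,2]$. All estimates will be uniform in these data. For $x\in Q$ and $|x-y|\ge1/2$ put
\begin{gather*}
t_\pm=t(x)+|x\pm h-y|-|x-y|,\\
D_yw(x)=\sum_\pm t_\pm^\alpha\big[w(x\pm h,t_\pm)-w(x,t(x))\big].
\end{gather*}
We call $y$ a \emph{pin} for $x$. Note that
\begin{equation}\label{tpm}
|t_\pm-t(x)|\le\delta,\qquad|t_++t_--2t(x)|\lesssim\delta^2.
\end{equation}

Suppose that $u=S_\alpha f$ and that the supremum defining $u(x)$ is attained at $t(x)$. We have $u(x\pm h)\ge t_\pm^\alpha|Af(x\pm h,t_\pm)|$ and $|2t(x)^\alpha-t_+^\alpha-t_-^\alpha|\lesssim\delta^2$. The triangle inequality therefore gives
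\begin{equation}\label{key}
\Omega_hu(x)\le|D_yAf(x)|+C\delta^2u(x)\qquad\text{for every pin }y.
\end{equation}
Our task is to choose the pins well.

\begin{definition}\label{adm}
Let $0\le s\le1$. A pair $1\le p\le q<\infty$ is \emph{$s$-admissible} if $\gamma_0(p,q)>1-s$ and there is $\eps>0$ with the following property. For all data as above and every $E\subset Q$ of positive measure, there are a set $E'\subset E$ with $|E'|\gtrsim|E|/\log(1/\delta)$ and a measurable choice of pins $y(x)$, $x\in E'$, such that the linear operators
\[
T_\lambda g(x)=D_{y(x)}W_\lambda g(x)
\]
satisfy, for all $\lambda\ge1$ and $g\in L^p$,
\begin{equation}\label{admest}
\|T_\lambda g\|_{L^1(E')}\lesssim\delta^{1+\eps}\lambda^{s-\eps}|E'|^{1-1/q}\|g\|_{L^p}.
\end{equation}
\end{definition}

\begin{proposition}\label{single}
Let $\max\{0,(5-n)/3\}\le s\le1$ and $1\le p\le q<\infty$. If $\gamma(p,q)>1-s$, then $(p,q)$ is $s$-admissible.
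\end{proposition}

The proof occupies the next two subsections. We first record three bounds that hold for every pin. Let $B_x\subset\R^{n+1}$ be the ball of radius $2\delta$ about $(x,t(x))$. By \eqref{tpm} and Taylor's formula,
\begin{align}
|D_yw(x)|&\lesssim\sup_{B_x}|w|,\label{D0}\\
|D_yw(x)|&\lesssim\delta\int_{-1}^1\sup_{t\in I}|\nabla_{x,t}w(x+\theta h,t)|\,d\theta,\label{D1}\\
|D_yw(x)|&\lesssim\delta^2\sup_{B_x}\big(|\nabla_{x,t}w|+|\nabla_{x,t}^2w|\big).\label{D2}
\end{align}
In particular, by \eqref{ker},
\begin{equation}\label{Tcrude}
|T_\lambda g(x)|\lesssim\delta^2\lambda^3\|g\|_{L^1(20Q)}.
\end{equation}

\subsection{Two complementary estimates}
For $y\in\R^n$ let
\[
\Gamma_y=\{x\in Q:\ ||x-y|-t(x)|\le4\delta\}.
\]
The first lemma is useful on sets that have small intersection with every $\Gamma_y$. The second is useful on sets covered by few of them.

\begin{lemma}\label{mass}
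For every measurable $E\subset Q$, every measurable choice of pins and $\lambda\ge1$,
\[
\|T_\lambda g\|_{L^1(E)}\lesssim\lambda\min\{1,\lambda\delta\}\,\sup_z|E\cap\Gamma_z|\ \|g\|_{L^1}.
\]
\end{lemma}

\begin{proof}
If $\lambda\delta\ge1$, then \eqref{D0} and \eqref{ker} give $|T_\lambda g(x)|\lesssim\lambda\int1_{\Gamma_z}(x)|g(z)|\,dz$, and we integrate over $E$.

If $\lambda\delta<1$, then \eqref{D2} and \eqref{ker} give
\[
|T_\lambda g(x)|\lesssim\delta^2\lambda^3\int_{||x-z|-t(x)|\le4/\lambda}|g(z)|\,dz.
\]
For $z$ in this region, $B(z,6/\lambda)$ contains a ball of radius $2/\lambda$ centred on $\partial B(x,t(x))$. Hence $\int_{B(z,6/\lambda)}1_{\Gamma_{z'}}(x)\,dz'\gtrsim\delta\lambda^{1-n}$, and
\[
|T_\lambda g(x)|\lesssim\delta\lambda^{n+2}\int|g(z)|\int_{B(z,6/\lambda)}1_{\Gamma_{z'}}(x)\,dz'\,dz.
\]
Again we integrate over $E$.
\end{proof}

\begin{lemma}\label{cone}
For $y\in\R^n$, $\lambda\ge1$ and $r\in\{1,2\}$,
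\begin{equation}\label{cone1}
\int_{\Gamma_y}|D_yW_\lambda g|^r\,dx\lesssim(1+\lambda\delta)(\lambda\delta)^r\lambda^{-(n-1)(r-1)}\|g\|_{L^r}^r.
\end{equation}
Moreover, if $w$ is a smooth solution of \eqref{darboux} and $B\subset Q$ is a cube of side $\rho\ge\max\{\delta,1/\lambda\}$, then
\begin{equation}\label{cone2}
\int_{B\cap\Gamma_y}|D_yw|^2dx\lesssim\frac{(1+\lambda\delta)(\lambda\delta)^2}\rho\iint_{5B\times I}\mathcal E^2,\qquad
\mathcal E=\sum_{k=0}^2\lambda^{-k}|\nabla^k_{x,t}w|.
\end{equation}
\end{lemma}

\begin{proof}
For $|\tau|\le4\delta$ let $V_\tau(x)=w(x,|x-y|+\tau)$. If $x\in\Gamma_y$ and $\tau=t(x)-|x-y|$, then $w(x,t(x))=V_\tau(x)$ and $w(x\pm h,t_\pm)=V_\tau(x\pm h)$. Thus
\[
|D_yw(x)|\lesssim\delta\int_{-1}^1\sup_{|\tau|\le4\delta}|\nabla V_\tau(x+\theta h)|\,d\theta .
\]
Let $N$ be the $\delta$-neighbourhood of $B\cap\Gamma_y$. Then $N\subset3B$, and $|x-y|+\tau\in[3/4,3]$ on $N$. By \eqref{sob},
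\begin{equation}\label{red}
\int_{B\cap\Gamma_y}|D_yw|^r\lesssim\delta^r(1+\lambda\delta)\sup_{|\tau|\le4\delta}\sum_{i=0}^1\lambda^{-ir}\int_N|\nabla\partial_\tau^iV_\tau|^r .
\end{equation}

\emph{The case $r=2$.} Let $U=\zeta(x)\chi(t)\partial_t^iw$. Here $\zeta$ is a bump function adapted to $5B$ and equal to $1$ on $3B$, and $\chi\in C_c^\infty(I)$ equals $1$ near $[3/4,3]$. By \eqref{darboux} and $\rho\ge1/\lambda$,
\[
|\partial_tU|\lesssim\lambda^{i+1}\mathcal E,\qquad
|\Box U|\lesssim(\rho^{-1}\lambda^{i+1}+\rho^{-2}\lambda^i)\mathcal E\lesssim\rho^{-1}\lambda^{i+1}\mathcal E.
\]
Lemma \ref{flux} with $\vartheta(x)=|x-y|+\tau$ and \eqref{red} give \eqref{cone2}. Taking $B=Q$ and using \eqref{fixed} with $p=q=2$, we obtain \eqref{cone1} for $r=2$.

\emph{The case $r=1$.} Take $B=Q$. The kernel is radial, so we may write $\partial_t^iK_t(x)=k(|x|,t)$ for a function $k(\varrho,t)$. By \eqref{red} it suffices to show that, uniformly in $z$ and $\tau$,
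\begin{equation}\label{L1flux}
\int_N\big|\nabla_x[k(|x-z|,|x-y|+\tau)]\big|\,dx\lesssim\lambda^{1+i},\qquad i=0,1.
\end{equation}
Differentiation under the integral sign shows that $(x\cdot\nabla+t\partial_t)K_t=\sigma_t*(x\cdot\nabla\phi)_\lambda$, and this kernel also satisfies \eqref{ker}. From this identity and its derivative in $t$ we get $|\varrho k_\varrho+tk_t|\lesssim\lambda^{1+i}$. Since $|k_\varrho|\lesssim\lambda^{2+i}1_{\{|\varrho-t|\le1/\lambda\}}$, it follows that
\[
|k_\varrho+k_t|\lesssim\lambda^{1+i}.
\]
With $\Theta(x)=|x-z|-|x-y|$, the gradient in \eqref{L1flux} equals
\[
k_\varrho\nabla\Theta+(k_\varrho+k_t)\frac{x-y}{|x-y|}.
\]
The second term contributes $O(\lambda^{1+i})$. By the coarea formula, the first contributes at most a constant times
\[
\lambda^{2+i}\int_{|c-\tau|\le1/\lambda}\mathcal H^{n-1}(\{\Theta=c\}\cap3Q)\,dc.
\]
For almost every $c$, the level set is empty or is one sheet of a two-sheeted hyperboloid. Such a sheet bounds a convex set, so its area in $3Q$ is $O(1)$. This proves \eqref{L1flux}.
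\end{proof}

\subsection{Choice of the pins}
We now prove Proposition \ref{single}. Put $R_0=E$. Given $R_{i-1}$, choose $y_i$ with
\[
|R_{i-1}\cap\Gamma_{y_i}|\ge\tfrac12\sup_y|R_{i-1}\cap\Gamma_y|,
\]
and set $E_i=R_{i-1}\cap\Gamma_{y_i}$ and $R_i=R_{i-1}\setminus E_i$. Stop as soon as $|R_i|\le|E|/2$. By Fubini's theorem, $\int_{20Q}|R_{i-1}\cap\Gamma_y|\,dy\sim\delta|R_{i-1}|$. Hence $\delta|E|\lesssim|E_i|\le|E|$, and the process terminates.

The measures $|E_i|$ fall into $O(\log(1/\delta))$ dyadic ranges. So for some $m>0$ the union $E'$ of the sets $E_i$ with $m\le|E_i|<2m$ has measure $\gtrsim|E|/\log(1/\delta)$. Put $y(x)=y_i$ on each of these sets. There are at most $|E'|/m$ of them. If $E_{i_0}$ is the first, then $E'\subset R_{i_0-1}$, so that $|E'\cap\Gamma_z|\le4m$ for all $z$. Lemmas \ref{mass} and \ref{cone} give
\begin{align}
\|T_\lambda\|_{L^1\to L^1(E')}&\lesssim m\lambda\min\{1,\lambda\delta\},\label{e1}\\
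\|T_\lambda\|_{L^r\to L^r(E')}^r&\lesssim m^{-1}|E'|(1+\lambda\delta)(\lambda\delta)^r\lambda^{-(n-1)(r-1)},\qquad r=1,2.\label{e2}
\end{align}
First take the geometric mean of \eqref{e1} and \eqref{e2} with $r=1$. Then interpolate \eqref{e1}, with weight $1/3$, and \eqref{e2} with $r=2$, with weight $2/3$. In both cases $m$ cancels:
\begin{equation}\label{new}
\begin{aligned}
\|T_\lambda\|_{L^1\to L^1(E')}&\lesssim\delta\lambda^{3/2}|E'|^{1/2},\\
\|T_\lambda\|_{L^{3/2}\to L^{3/2}(E')}&\lesssim\delta\lambda^{1-(n-2)/3}|E'|^{1/3}.
\end{aligned}
\end{equation}

Let $\mathcal C$ be the set of triples $(a,b,c)$ such that, for every $\eps>0$,
\[
\|T_\lambda g\|_{L^1(E')}\lesssim\delta\lambda^{1-c+\eps}|E'|^{1-b}\|g\|_{L^{1/a}}.
\]
This set is convex by the Riesz--Thorin theorem. It is preserved when $b$ increases, because $|E'|\le1$. By H\"older's inequality it contains the points
\begin{gather*}
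X_1=(0,0,0),\qquad X_2=(1,0,-1),\qquad X_3=\Big(\frac1{p_*},\frac1{p_*},\frac{n-1}{p_*}\Big),\\
X_4=\Big(1,\frac12,-\frac12\Big),\qquad X_5=\Big(\frac23,\frac13,\frac{n-2}3\Big).
\end{gather*}
Indeed, the first three come from \eqref{D1} with \eqref{ker} or \eqref{ls}, and the last two from \eqref{new}.

Let $c_0=1-s$. By hypothesis, $0\le c_0\le(n-2)/3<(n-1)/p_*$. Write $(a,b)=(1/p,1/q)$. The four linear inequalities expressing $b\le a$ and $\gamma\ge c_0$ define a polygon $\mathcal P_s$ with vertices
\begin{equation}\label{vert}
\Big(\frac{c_0}{n-1},\frac{c_0}{n-1}\Big),\quad\Big(\frac{n-c_0}{n+1},\frac{1+c_0}{n+1}\Big),\quad\Big(a_0,\frac{a_0}2\Big),\quad(a_0,a_0),
\end{equation}
where $a_0=2(n-1-c_0)/(2n-1)$. With $c_0$ appended as third coordinate, the first three vertices lie on the segments $X_1X_3$, $X_2X_5$ and $X_4X_5$, respectively. The fourth is obtained from the third by increasing $b$. Thus $\mathcal P_s\times\{c_0\}\subset\mathcal C$.

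If $p\le q$ and $\gamma(p,q)>c_0$, then $(1/p,1/q)$ is a convex combination of a point of $\mathcal P_s$ and of $(1/p_*,1/p_*)$, with a small positive weight on the latter. Hence $(1/p,1/q,c)\in\mathcal C$ for some $c>1-s$. A geometric mean of this bound and \eqref{Tcrude}, with a small weight on \eqref{Tcrude}, gives \eqref{admest}. \qed

\subsection{Extension to the full supremum}

\begin{proposition}\label{full}
Let $0\le s\le1$, $1<p\le q<\infty$ and $\alpha=1-s+n/p-n/q\in(0,n-1)$. Suppose that there is an $s$-admissible pair $(p_1,q_1)$ with $p_1<p$ and $q_1>\max\{q,2\}$. Then \eqref{mains} holds for all Schwartz functions $f$.
\end{proposition}

\begin{proof}
Put $u=S_\alpha f$, $r=\max\{q,2\}$ and $\beta=n/p-n/q$. Since $A_t(|f|+|\nabla f|)\le C_f(1+t)^{1-n}$, the function $u$ is bounded and Lipschitz, and its supremum is attained. Let $t(x)$ be the smallest maximising radius, with $t(x)=1$ if $u(x)=0$. Let $Z_l=\{x:2^l\le t(x)<2^{l+1}\}$. Fix a unit vector $e$ and set
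\[
G_k=\sum_{l\in\Z}1_{Z_l}\,2^{k-l}\,\Omega_{2^{l-k}e}u,\qquad k\in\Z .
\]
Then $\sum_kG_k=\sum_\rho\rho^{-1}\Omega_{\rho e}u$. By Lemma \ref{march} and \eqref{LP}, it suffices to prove that for some $\eps>0$
\begin{equation}\label{goal}
\|G_k\|_{L^q}\lesssim2^{-\eps|k|}\|F\|_{L^p}.
\end{equation}
The value of $\eps$ may decrease during the proof.

\emph{Step 1: radii in $[1,2]$.} Let $f^{\rm lo}=\sum_{\lambda<1}\phi_\lambda*f_\lambda$ and $w=\sum_{\lambda\ge1}W_\lambda f_\lambda$, so that $Af=Af^{\rm lo}+w$. Since $1-s+\beta=\alpha>0$,
\begin{equation}\label{low}
\sup_{B(x,5)}\big(|\nabla f^{\rm lo}|+|\nabla^2f^{\rm lo}|\big)\lesssim\sum_{\lambda<1}\lambda^{n+1-s}\int_{B(x,6/\lambda)}F\lesssim M_\beta F(x).
\end{equation}
Let $x\in Z_0$ and $t=t(x)$. Maximality gives $|A_{2t}f(x)|\le2^{-\alpha}|A_tf(x)|$. Therefore
\[
u(x)\lesssim|A_tf(x)-A_{2t}f(x)|\lesssim M_\beta F(x)+w^*(x),\qquad w^*=\sup_{t\in I}|w(\cdot,t)|.
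\]
For $k<10$ we use $G_k\le2^{k+1}u$. For $k\ge10$ we work on the dyadic unit cube $Q$ containing $x$, with $h=2^{-k}e$ and with $t(\cdot)$ replaced by $1$ outside $Z_0$. There we apply \eqref{key}, and we estimate $D_yAf^{\rm lo}$ by \eqref{D2} and \eqref{low}. Altogether, on $Z_0$,
\begin{equation}\label{point}
G_k\lesssim2^{-|k|}(M_\beta F+w^*)+1_{\{k\ge10\}}2^k\mathcal N_k,\qquad\mathcal N_k(x)=\inf_{|x-y|\ge1/2}|D_yw(x)|.
\end{equation}

On $3Q\times I$, the function $w$ depends only on the values of the $f_\lambda$ in $20Q$. Put
\[
\Lambda=\sum_{\lambda\ge1}\lambda^{-\eps}\|F_\lambda\|_{L^{p_1}(20Q)}.
\]
Since $1/q_1-\gamma_0(p_1,q_1)<s-1/2$, \eqref{crude} gives $\|w^*\|_{L^r(Q)}\lesssim\Lambda$. Next let $\eta>0$ and suppose that $E=\{x\in Q:\mathcal N_k(x)>\eta\}$ has positive measure. Definition \ref{adm} gives
\[
\eta|E'|\le\sum_{\lambda\ge1}\|T_\lambda f_\lambda\|_{L^1(E')}\lesssim2^{-k(1+\eps)}|E'|^{1-1/q_1}\Lambda .
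\]
Thus $\eta|E|^{1/q_1}\lesssim k2^{-k(1+\eps)}\Lambda$. As $r<q_1$ and $|Q|=1$, the same bound holds for $\|\mathcal N_k\|_{L^r(Q)}$.

\emph{Step 2: rescaling.} Define
\[
\Phi_l=\sum_{\lambda\ge1}\lambda^{-\eps}\big(M|F_{2^{-l}\lambda}|^{p_1}\big)^{1/p_1},\qquad\Phi=\Big(\sum_l\Phi_l^r\Big)^{1/r}.
\]
Then $\Lambda\lesssim\inf_Q\Phi_0$. Since $p_1<p\le r$ and $r\ge2$, the Fefferman--Stein inequality \cite{FS} gives $\|\Phi\|_{L^p}\lesssim\|F\|_{L^p}$.

Let $\mathbb E_l$ denote averaging over the dyadic cubes of side $2^l$. On such a cube, the infimum of $\Phi_l$ is at most $2^{-ln/p}\|\Phi\|_{L^p}$. Applying Step 1 to $f(2^l\cdot)$ and using $\alpha-1+s=\beta$, we obtain
\[
G_k\lesssim2^{-\eps|k|}\Big(M_\beta F+\sum_lH_l\Big).
\]
Here $H_l\ge0$ depends on $k$, vanishes outside $Z_l$, and satisfies
\[
(\mathbb E_lH_l^r)^{1/r}\le2^{l\beta}\min\{\Phi_l,\,2^{-ln/p}\|\Phi\|_{L^p}\}.
\]
It follows that
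\begin{equation}\label{hed}
\Big(\sum_l\mathbb E_lH_l^r\Big)^{1/r}\lesssim\Phi^{p/q}\|\Phi\|_{L^p}^{1-p/q}.
\end{equation}
This is immediate for $\beta=0$. For $0<\beta<n/p$ one bounds $\Phi_l$ by $\Phi$ and sums two geometric series, as in Hedberg's inequality.

\emph{Step 3: summation.} For functions $a_l\ge0$ and $0<\theta\le1$ one has
\begin{equation}\label{burk}
\int\Big(\sum_la_l\Big)^\theta\lesssim\int\Big(\sum_l\mathbb E_la_l\Big)^\theta .
\end{equation}
This is a standard martingale inequality \cite{Bu}, and we recall the proof. The case $\theta=1$ is trivial. Let $b=\sum_l\mathbb E_la_l$ and $b_l=\sum_{i\ge l}\mathbb E_ia_i$. Since $b_l$ is constant on dyadic cubes of side $2^l$, for $\eta>0$ we have
\[
\int\min\Big\{\sum_la_l,\eta\Big\}\le\eta|\{b>\eta\}|+\int\sum_l1_{\{b_l\le\eta\}}\mathbb E_la_l\le2\int\min\{b,\eta\}.
\]
Integration against $\eta^{\theta-2}d\eta$ gives \eqref{burk}.

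The sets $Z_l$ are disjoint, so $(\sum_lH_l)^q=(\sum_lH_l^r)^{q/r}$. By \eqref{burk} with $\theta=q/r$ and by \eqref{hed}, $\|\sum_lH_l\|_{L^q}\lesssim\|\Phi\|_{L^p}$. Finally, $M_\beta$ maps $L^p$ to $L^q$. This proves \eqref{goal}.
\end{proof}

\section{Dimension four}

In this section $n=4$, and we keep the data of \S\ref{setup}. For arbitrary pins, the $L^2$ estimate at frequency $1/\delta$ is of size $\delta$, which just fails to be enough. We show that a suitable choice gains a power of $\delta$.

\begin{proposition}\label{four}
There is $p_0<2$ such that $(p_0,p_0')$ is $0$-admissible.
\end{proposition}

\subsection{A weighted estimate}
Let $B^*\subset\R^5$ be a ball of radius $10$ containing $3Q\times I$, and let $\kappa>0$ be small. A \emph{plate} at frequency $\lambda\ge1$ is a set
\[
T=\{(x,t)\in B^*:\ |t-\omega\cdot x-c|\le\lambda^{\kappa-1},\ \operatorname{dist}(x,z+\R\omega)\le\lambda^{\kappa-1/2}\}
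\]
with $|\omega|=1$, $z\in\R^4$ and $c\in\R$. The constants in exponents written $O(\kappa)$ are absolute.

Let $\widehat g$ be supported in $\{|\xi|\sim\lambda\}$ and let $N$ be large. The standard wave packet decomposition reads
\[
e^{\pm it\sqrt{-\Delta}}g=\sum_Tc_T\varphi_T+O(\lambda^{-N}\|g\|_{L^2})\quad\text{on }B^*.
\]
The sum is over $\lambda^{O(1)}$ plates, and $\varphi_T$ has Fourier support in the sector of the light cone of aperture $\lambda^{-1/2}$ dual to $T$. Moreover,
\[
|\varphi_T|\lesssim1_T+\lambda^{-N}\ \text{ on }B^*,\qquad\sum_T|c_T|^2\lambda^{-5/2}\lesssim\|g\|_{L^2}^2.
\]
We quote the refined decoupling inequality for the cone from \cite[Theorem 3.1]{DHL} (with $m=n+1=5$, rescaled to $B^*$); see also \cite[Appendix A]{GHLW}, and \cite{GIOW} for the original version on the paraboloid.

\begin{proposition}[Refined decoupling]\label{refdec}
Let $\mathbb W$ be a family of these plates with $|c_T|\sim c$. If every point of $Y\subset B^*$ lies in at most $\nu\ge1$ members of $\mathbb W$, then
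\[
\Big\|\sum_{T\in\mathbb W}c_T\varphi_T\Big\|_{L^{10/3}(Y)}\lesssim\lambda^{O(\kappa)}\nu^{1/5}\,c\,(\#\mathbb W\,\lambda^{-5/2})^{3/10}.
\]
\end{proposition}

The next consequence is derived as in Carbery, Iliopoulou and Wang \cite{CIW}; for the cone in $\R^3$ see Ortiz \cite{Or}.

\begin{lemma}\label{weight}
Let $0\le H\lesssim1$ be supported in $B^*$, and let $\theta\ge1/\lambda$. Suppose that $\int_TH\le\theta\lambda^{-5/2}$ for all plates $T$. Then, for $g$ as above,
\[
\iint|e^{\pm it\sqrt{-\Delta}}g|^2H\lesssim\lambda^{O(\kappa)}\theta^{2/5}\|g\|_{L^2}^2.
\]
\end{lemma}

\begin{proof}
Sort the packets by the dyadic size of $|c_T|$. For each resulting family $\mathbb W$, sort the points of $B^*$ by the dyadic size of the number of its plates containing them. Up to negligible errors and logarithmic factors, it suffices to treat one family with $|c_T|\sim c$ and one set $Y$ on which this number is $\sim\nu\ge1$. Then $\nu\int_YH\lesssim\sum_{T\in\mathbb W}\int_TH\le\theta\,\#\mathbb W\lambda^{-5/2}$. By H\"older's inequality and Proposition \ref{refdec},
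\begin{align*}
\int_Y\Big|\sum_{\mathbb W}c_T\varphi_T\Big|^2H
&\lesssim\lambda^{O(\kappa)}\Big(\int_YH\Big)^{2/5}\nu^{2/5}c^2(\#\mathbb W\lambda^{-5/2})^{3/5}\\
&\lesssim\lambda^{O(\kappa)}\theta^{2/5}c^2\,\#\mathbb W\lambda^{-5/2}\lesssim\lambda^{O(\kappa)}\theta^{2/5}\|g\|_{L^2}^2.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{four}}
Put $\theta=\delta^{5/14}$. Partition $Q$ into cubes $B$ of dyadic side $\rho\in(\delta^{1/2}/4,\delta^{1/2}/2]$. In each $B$, as long as there is a $y$ for which the remaining part of $B\cap\Gamma_y$ has measure greater than $\theta|B|$, remove that part and put $y(x)=y$ on it. At most $1/\theta$ parts are removed from each cube. The remainder $R\subset Q$ satisfies
\begin{equation}\label{rem}
|R\cap B\cap\Gamma_y|\le\theta|B|\qquad\text{for all $B$ and $y$}.
\end{equation}
On $R$ put $y(x)=x+e_1$.

Let $\widehat g$ be supported in $\{|\xi|\sim\lambda\}$, or in $\{|\xi|\lesssim1\}$ if $\lambda=1$. Write $w=Ag$ and $Dw(x)=D_{y(x)}w(x)$. We claim that for some $\eps>0$
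\begin{equation}\label{claim4}
\|Dw\|_{L^2(Q)}\lesssim\delta^{1+\eps}\lambda^{-2\eps}\|g\|_{L^2}.
\end{equation}
Normalise $\|g\|_{L^2}=1$. By Plancherel's theorem,
\begin{equation}\label{pl}
\|\nabla^k_{x,t}w\|_{L^2(\R^4\times I)}\lesssim\lambda^{k-3/2}.
\end{equation}

If $\lambda\delta\ge1$, the definition of $D$ and \eqref{sob} give $\|Dw\|_{L^2(Q)}\lesssim\|\sup_I|w|\|_{L^2}\lesssim\lambda^{-1}$. If $\lambda\delta<1$, then \eqref{D2} and Sobolev embedding on cubes of side $\sim1/\lambda$ give $\|Dw\|_{L^2(Q)}\lesssim\delta^2\lambda^{1/2}\lambda^{2-3/2}=\delta^2\lambda$. Thus
\[
\|Dw\|_{L^2(Q)}\lesssim\delta\min\{\lambda\delta,(\lambda\delta)^{-1}\}.
\]
This implies \eqref{claim4}, with $\eps$ depending on $\kappa$, unless $\delta^\kappa\le\lambda\delta\le\delta^{-\kappa}$. We assume the latter from now on.

\emph{The removed part.} Apply \eqref{cone2} to each removed piece and sum. The cubes $5B$ have bounded overlap, so \eqref{pl} gives
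\begin{equation}\label{part1}
\int_{Q\setminus R}|Dw|^2\lesssim\delta^{-O(\kappa)}\theta^{-1}\rho^{-1}\lambda^{-3}\lesssim\delta^{2+1/7-O(\kappa)}.
\end{equation}

\emph{The remainder.} By \eqref{D0} and Sobolev embedding on the balls $B_x\subset\R^5$,
\begin{equation}\label{toH}
\int_R|Dw|^2\lesssim\delta^{-1}\sum_{k=0}^3\delta^{2k}\iint|\nabla_{x,t}^kw|^2H,\qquad H=\delta^{-4}\int_R1_{B_x}\,dx\lesssim1 .
\end{equation}
Let $T$ be a plate with direction $\omega$, and let $R_T$ be the set of $x\in R$ for which $B_x$ meets $T$. This set meets $\lesssim\delta^{-1/2-O(\kappa)}$ cubes $B$. On it, the function $t(x)-\omega\cdot x$ takes values in $\lesssim\delta^{-O(\kappa)}$ intervals of length $\delta$. Suppose that $x_0,x\in R_T$ correspond to the same cube and the same interval, and let $y=x_0-t(x_0)\omega$. Then
\[
0\le|x-y|-t(x_0)-\omega\cdot(x-x_0)\le|x-x_0|^2\le\delta,
\]
so $x\in\Gamma_y$. By \eqref{rem}, $|R_T|\lesssim\theta\delta^{3/2-O(\kappa)}$. Hence
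\[
\int_TH\lesssim\delta|R_T|\lesssim\theta\delta^{-O(\kappa)}\lambda^{-5/2}.
\]

Now use \eqref{bessel}, multiply by a cutoff in $t$, and apply Fourier inversion in $t$ to the amplitudes. On the support of $H$, each component of $\nabla^k_{x,t}w$ takes the form
\[
\sum_\pm\int_\R e^{it\tau}e^{\pm it\sqrt{-\Delta}}g_{\pm,\tau}\,d\tau,\qquad\|g_{\pm,\tau}\|_{L^2}\lesssim(1+|\tau|)^{-2}\lambda^{k-3/2},
\]
where $g_{\pm,\tau}$ has frequency $\sim\lambda$. Lemma \ref{weight} and \eqref{toH} therefore give
\begin{equation}\label{part2}
\int_R|Dw|^2\lesssim\delta^{-1-O(\kappa)}\theta^{2/5}\lambda^{-3}\lesssim\delta^{2+1/7-O(\kappa)}.
\end{equation}
For small $\kappa$, \eqref{part1} and \eqref{part2} prove \eqref{claim4}.

Summing \eqref{claim4} over the Littlewood--Paley pieces of $\phi_\lambda*g$, we find for every $g\in L^2$
\[
\|T_\lambda g\|_{L^2(Q)}\lesssim\delta^{1+\eps}\|\phi_\lambda*g\|_{H^{-\eps}}\lesssim\delta^{1+\eps}\lambda^{-\eps}\|g\|_{L^2}.
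\]
Interpolation with \eqref{Tcrude} gives $\|T_\lambda\|_{L^{p_0}\to L^{p_0'}(Q)}\lesssim\delta^{1+\eps/2}\lambda^{-\eps/2}$ for $p_0<2$ close to $2$. H\"older's inequality gives \eqref{admest} with $E'=E$. Since $\gamma_0(2,2)=3/2$, we also have $\gamma_0(p_0,p_0')>1$ for $p_0$ close to $2$. \qed

\section{Necessary conditions}

\begin{proposition}\label{nec}
Let $n\ge2$, $\alpha>0$, $0\le s\le1$ and $1\le p,q\le\infty$, with $1<p<\infty$ if $s>0$. If \eqref{mains} holds for all nonnegative $f\in C_c^\infty$, then $\alpha=1-s+n/p-n/q$, $p\le q$ and $\gamma(p,q)\ge1-s$.
\end{proposition}

We prove this in the next three subsections. Throughout, $u=S_\alpha f$, and we use the inequality $\|(-\Delta)^{s/2}f\|_{L^p}\lesssim\|f\|_{L^p}^{1-s}\|\nabla f\|_{L^p}^s$.

\subsection{A thin shell}
Let $f(y)=\chi((|y|-1)/\delta)$, where $\chi$ is smooth and $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Then $u\ge1$ on $B(0,\delta)$. Let $K\delta\le|x|\le(K+2)\delta$, with $K$ large and $\delta$ small depending on $K$. If $f(x+t\omega)\ne0$ for a unit vector $\omega$, then $t\sim1$, and $\omega\cdot x/|x|$ lies in an interval of length $O(1/K)$ determined by $x$ and $t$. Hence $u(x)\lesssim K^{-1/2}$, and we fix $K$ so that $u(x)\le1/2$. Comparing $u$ with a translate by $(K+1)\delta$, we get
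\[
\delta^{n/q-1}\lesssim\|\nabla u\|_{L^q}\lesssim\delta^{1/p-s}.
\]
Thus $n/q-1/p\ge1-s$.

\subsection{Two progressions of small balls}
Let $\varphi_0\in C_c^\infty(B(0,1))$ be nonnegative and radially nonincreasing. Put $\Psi(\tau)=\int_{\R^{n-1}}\varphi_0(\tau,y')\,dy'$, normalised so that $\max\Psi=\Psi(0)=1$. For $1/2\le|x-z|\le2$,
\[
A_t\Big[\varphi_0\Big(\frac{\cdot-z}\delta\Big)\Big](x)=\frac{\delta^{n-1}}{|\mathbb S^{n-1}|\,t^{n-1}}\Big(\Psi\Big(\frac{t-|x-z|}\delta\Big)+O(\delta)\Big),
\]
and the left side vanishes if $|t-|x-z||\ge\delta$.

Let $c>0$ be a small constant and let $N\ge1$ be an integer with $10\delta N^2\le c$. Let $f$ be the sum of the $2N$ bumps $\varphi_0((\cdot-z)/\delta)$ centred at
\[
z_i=(-1+10\delta i)e_1,\qquad z_k'=(1+10\delta Nk)e_1,\qquad0\le i,k<N.
\]
For $x\in[-c,c]^n$, the distances to all these points are $1+O(c)$. A sphere about $x$ meets at most one bump from each progression, and
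\[
|x-z_i|-|x-z_k'|=(2+O(c))\big(x_1-5\delta(i+Nk)\big).
\]
The numbers $l=i+Nk$ run through all integers in $[0,N^2)$. If $x_1=5\delta l$, some sphere about $x$ passes through the centres of two bumps. If $x_1=5\delta(l+1/2)$, no sphere about $x$ meets two bumps. In units of $\delta^{n-1}/|\mathbb S^{n-1}|$, we thus have $u\ge1.9$ in the first case and $u\le1.1$ in the second. Integration along lines parallel to $e_1$ gives
\[
\delta^{n-2}(N^2\delta)^{1/q}\lesssim\|\nabla u\|_{L^q}\lesssim\delta^{-s}(N\delta^n)^{1/p}.
\]
The choice $N=1$ yields $n-1-n/p+1/q\ge1-s$. The choice $N\sim\delta^{-1/2}$ yields $n-1-(2n-1)/(2p)\ge1-s$. Hence $\gamma(p,q)\ge1-s$.

\subsection{Dilations and translations}
The formula for $\alpha$ follows by dilating any $f$ for which $u$ is not constant. Suppose that $p>q$, so that $p>1$. The condition $n/q-1/p\ge1-s$ reads $\alpha\le(n-1)/p$, so $\alpha<n-1$. Hence $S_\alpha\varphi_0$ tends to zero at infinity. Let $f$ be a sum of $N$ translates of $\varphi_0$. As their mutual distances tend to infinity, $u$ converges to $S_\alpha\varphi_0$ locally uniformly around each of them. Thus $N^{1/q}\lesssim N^{1/p}$ for all $N$, a contradiction. This completes the proof of Proposition \ref{nec}. \qed

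\subsection{The borderline case in dimension three}

\begin{proposition}\label{three}
For $n=3$, the inequality $\|\nabla S_1f\|_{L^2}\lesssim\|f\|_{L^2}$ fails for nonnegative radial $f\in C_c^\infty$.
\end{proposition}

\begin{proof}
Let $f(y)=g(|y|)/|y|$ with $g\ge0$ smooth and supported in $[1/2,4]$. Then $\|f\|_{L^2}^2=4\pi\|g\|_{L^2(\R)}^2$ and
\[
tA_tf(x)=\frac1{2|x|}\int_{|t-|x||}^{t+|x|}g.
\]
For $0<|x|\le1/4$ we therefore have $S_1f(x)=m(2|x|)$, where $m(\ell)$ is the largest average of $g$ over an interval of length $\ell$.

Fix $N$, and put $\mu=1/(12N^2)$ and
\[
a_i=2-3\mu i,\qquad b_k=\tfrac94+3\mu Nk,\qquad0\le i,k<N.
\]
The $N^2$ lengths $\ell_{ik}=b_k-a_i$ lie in $[1/4,1/2)$ and are $3\mu$-separated. Starting from Lebesgue measure on $[1,3]$, move the mass of each $[a_i-\mu,a_i]$ to the point $a_i$, and the mass of each $[b_k,b_k+\mu]$ to the point $b_k$. Call the resulting measure $\nu$. Then $\nu([a_i,b_k])=\ell_{ik}+2\mu$.

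On the other hand, $\nu([a,b])>b-a+\mu$ is possible only if $a\in(a_i-\mu,a_i]$ and $b\in[b_k,b_k+\mu)$ for some $i,k$. In that case $b-a\in[\ell_{ik},\ell_{ik}+2\mu)$. No length $\ell_{i'k'}-\eps$ with $0<\eps<\mu$ is of this form.

Let $g$ be the convolution of $\nu$ with a standard mollifier supported in $[-\eps,\eps]$. By the above,
\[
m(\ell_{ik}-\eps)\le1+\frac\mu{\ell_{ik}-\eps},\qquad m(\ell_{ik}+2\eps)\ge\frac{\ell_{ik}+2\mu}{\ell_{ik}+2\eps}.
\]
For small $\eps$, the function $m$ thus increases by at least $\mu$ on each of $N^2$ disjoint intervals of length $3\eps$. Hence
\[
\|\nabla S_1f\|_{L^2}^2\gtrsim N^2\mu^2/\eps,\qquad\|f\|_{L^2}^2\lesssim1+N\mu^2/\eps .
\]
Let $\eps\to0$ and then $N\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}}

\subsection{Proof of Theorem \ref{thmC}}
Necessity is Proposition \ref{nec}. For sufficiency, the condition $n/q-1/p>1-s$ implies $q<\infty$ and $\alpha<(n-1)/p<n-1$. We claim that $\gamma(p,r)>1-s$ for $r=\max\{q,2\}$. Indeed, if $q<2$, then
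\[
\frac n2-\frac1p>\frac{n-2}2\ge1-s,\qquad n-1-\frac np+\frac12\ge n-1-\frac{2n-1}{2p}>1-s.
\]
By continuity, $\gamma(p_1,q_1)>1-s$ for some $1<p_1<p$ and $r<q_1<\infty$. Propositions \ref{single} and \ref{full} finish the proof. \qed

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}
For $s=0$, the points \eqref{vert} are $P_1,\dots,P_4$. So the converse part of Theorem \ref{thmA} follows from Proposition \ref{nec}.

Let $n\in\{2,3\}$ and suppose that \eqref{main} holds. By Proposition \ref{nec}, $p\le q$ and both terms in $\gamma_0(p,q)$ are at least $1$. Adding them gives
\[
n-1-(n+1)\Big(\frac1p-\frac1q\Big)\ge2.
\]
This forces $n=3$ and $p=q$, and both terms must equal $1$. Hence $p=q=2$ and $\alpha=1$, which Proposition \ref{three} excludes. This proves Theorem \ref{thmB}(b).

For $f\in C_c^\infty$, the estimate in Theorem \ref{thmA} is the case $s=0$ of Theorem \ref{thmC}. The estimate in Theorem \ref{thmB}(a) follows from Propositions \ref{four} and \ref{full}, with $p_0$ close to $2$. In both cases $1<q<n$ and $\alpha<n-1$.

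It remains to pass to general $f$. For $f\in C_c^\infty$, the function $S_\alpha f$ vanishes at infinity, so Sobolev's inequality gives
\[
\|S_\alpha f\|_{L^{q^*}}\lesssim\|f\|_{L^p},\qquad q^*=nq/(n-q).
\]
By monotone convergence, this bound extends to nonnegative lower semicontinuous functions. Given a Borel function $f\in L^p$, choose $f^{(j)}\in C_c^\infty$ with $f^{(j)}\to f$ in $L^p$. Choose lower semicontinuous $g_j\ge|f-f^{(j)}|$ with $\|g_j\|_{L^p}\to0$. Then, for almost every $x$, the function $f$ is integrable on all spheres about $x$, and
\[
|S_\alpha f-S_\alpha f^{(j)}|\le S_\alpha g_j\to0\quad\text{in }L^{q^*}.
\]
The gradients $\nabla S_\alpha f^{(j)}$ are bounded in $L^q$. By weak compactness, $S_\alpha f$ is weakly differentiable and satisfies \eqref{main}. \qed

\end{document}
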